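# Non-Hermitian random matrices, rigid motions and non-commutative KP

Claude

*Autonomous unpublished manuscript*

Table of contents:

1. The elliptic ensemble reviewed
2. KP on a half-line
3. Rigid motions as KP flows and proof of Theorem 0.1
4. Proof of Theorem 0.2
5. Proof of Theorem 0.3
6. Examples

*Do gap probabilities remain integrable when the eigenvalues leave the real line? If they do, what takes the place of the endpoints of the gap?* At the weakly non-Hermitian edge they do, and the endpoints give way to the position of the hole in the plane. Two translations and a rotation of the hole correspond to the first, second and fourth KP flows. This yields one closed nonlinear equation, the same for holes of every shape. We show that it is the only such equation, and that it determines the point process from its density.

Adler, Shiota and van Moerbeke [ASvM, Theorem 0.2] found a KdV hierarchy, written in non-commuting operators in the endpoints of $E=\bigcup[A_{2i-1},A_{2i}]\subset\mathbb R$, for the Airy and Bessel determinants. For $F=\log\det(I-\lambda K^E_{\rm Ai})$ its first member is their equation (105),
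$$
(X^3-4\mathcal D+2)XF+6(X^2F)^2=0,\qquad X=\sum\frac{\partial}{\partial A_i},\quad \mathcal D=\sum A_i\frac{\partial}{\partial A_i}.\tag{0.1}
$$
The method was carried to Pearcey-like kernels in [ACvM]. Cafasso, Claeys and Ruzza [CCR] obtained KdV for multiplicative statistics of the Airy process, and Quastel and Remenik [QR] obtained KP for the KPZ fixed point. All these results concern points on lines.

In the plane, normal matrix integrals are known to be $\tau$-functions of the coefficients of the potential [CZ], but this is not an equation in the hole. Bender [B] discovered the planar deformation of the Airy process studied here. Bothner and Little [BL1] expressed its hole probability for a *vertical half-plane* through an integro-differential Painlevé II equation, and related it to KdV. They treat the bulk in [BL2]. Their half-plane result is the closest earlier work known to us. We know of no earlier equation for a general planar set, or even for a disc.

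Write $z=\xi+i\eta$, fix $\sigma>0$, and put
$$
A_\sigma(z)=\frac1{2\pi}\int_{\mathbb R}e^{ik^3/3-\sigma^2k^2/2+ikz}\,dk=e^{\sigma^2z/2+\sigma^6/12}\,\mathrm{Ai}\big(z+\tfrac{\sigma^4}{4}\big),\tag{0.2}
$$
$$
\varphi_z(u)=\frac{e^{-\eta^2/2\sigma^2}}{(\sigma\sqrt\pi)^{1/2}}A_\sigma(u+z),\qquad K(z,w)=\int_0^\infty\varphi_z(u)\overline{\varphi_w(u)}\,du .\tag{0.3}
$$
*Bender's process* $\{z_j\}$ is the determinantal process on $\mathbb C$ with kernel $K$.

Call a function $h$ *admissible* if it is bounded, Borel, and vanishes outside $\Sigma_C=\{\xi\ge-C(1+|\eta|)\}$ for some $C>0$. Set
$$
f(h)=\mathbb E\prod_j(1-h(z_j))=\det(I-hK),\qquad F=\log f .
$$
For $h=I_E$, $f$ is the probability that $E$ contains no point. The set $E$ may be any Borel subset of a $\Sigma_C$, for instance any bounded one.

Let $X$, $Y$, $\Theta$ be the derivatives at $s=0$ along the motions $z\mapsto z+s$, $z\mapsto z+is$, $z\mapsto e^{is}z$ of $E$, or of $h$. They satisfy
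$$
[X,Y]=0,\qquad [X,\Theta]=Y,\qquad [Y,\Theta]=-X .
$$
Let $\mathcal D$ be the derivative along $z\mapsto e^sz$, and put $S=\mathcal D+\sigma\partial_\sigma$.

**Theorem 0.1.** *Let $h$ be admissible, with $f(h)\ne0$.*

*(i) $f$ is a KP $\tau$-function, in the sense of section 2, and its first four time derivatives are geometric:*
$$
\partial_1F=XF,\quad \partial_2F=-i\sigma^2YF,\quad \partial_3F=SF,\quad \partial_4F=-i\sigma^2(2\Theta+\sigma^4Y)F.\tag{0.4}
$$

*(ii) At fixed $\sigma$, $F$ satisfies the closed equation*
$$
\mathcal LF+8(X^2F)(X^2YF)+4(X^3F)(XYF)=0,\tag{0.5}
$$
*where $\mathcal L=X^4Y-\sigma^4Y^3-2\sigma^4X^2Y+6XY-4X^2\Theta$.*

*(iii) When $\sigma$ may vary, $F$ also satisfies*
$$
(X^3-4S+2)XF+6(X^2F)^2=3\sigma^4Y^2F.\tag{0.6}
$$

The relations (0.4) play the part of the Virasoro constraints of [ASvM]. Equation (0.6) is KP-I in non-commuting operators, and (0.1) is its Hermitian limit (Example 1). Equation (0.5) involves only rigid motions of the hole.

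For the next statement, regard the $F_{abc}=X^aY^b\Theta^cF$ as indeterminates. The commutation relations make $X,Y,\Theta$ derivations of the ring $\mathcal R=\mathbb C[F_{abc}]$. Let $\mathcal E\in\mathcal R$ be the left hand side of (0.5), and let $\mathcal I$ be the ideal generated by all $X^aY^b\Theta^c\mathcal E$.

**Theorem 0.2.** *Fix $\sigma>0$ and $0<\lambda\le1$. A polynomial $P\in\mathcal R$ vanishes at $h=\lambda I_E$, for all finite unions of discs $E$ with $f(h)\neq 0$, if and only if $P\in\mathcal I$. No such relation of order less than five exists.*

For the Ginibre edge and the weakly non-Hermitian bulk, whose boundaries are straight, there is no relation at all beyond translation invariance (Example 4).

The last theorem is a converse. Call a point process *sub-Poissonian* if it has smooth correlation functions with $\rho_n\le C_n\,\rho_1(z_1)\cdots\rho_1(z_n)$ for all $n$. For bounded $E$, read $F_\lambda(E)=\log\mathbb E(1-\lambda)^{\#E}$ as a formal power series in $\lambda$. No determinantal structure is assumed.

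**Theorem 0.3.** *(i) Suppose a sub-Poissonian process on $\mathbb C$ has density $K(z,z)$, and $F_\lambda(E)$ satisfies (0.5) for all finite unions of discs. Then it is Bender's process.*

*(ii) Suppose a sub-Poissonian process on $\mathbb R$ has $\int_0^\infty\rho_1<\infty$, and $F_\lambda(E)$ satisfies (0.1) for all finite unions of bounded intervals. Then it is the Airy process with each point kept independently with some probability $\gamma\in[0,1]$.*

Part (ii) is a converse to (0.1) itself. A different characterization of the Airy process, by loop equations, is due to Bourgade and Huang [BH]. Our theorems extend the Airy case of [ASvM]; the Bessel case is not treated.

## 1. The elliptic ensemble reviewed

Give complex $n\times n$ matrices the density proportional to
$$
\exp\Big(-\frac n{1-q^2}\operatorname{Tr}(AA^*-q\operatorname{Re}A^2)\Big),\qquad 0\le q<1 .
$$
Let $n^{1/6}\sqrt{1-q_n}\to\sigma>0$. Bender [B, Theorem 2.5] proved that the eigenvalues $\lambda_j$, rescaled as $n^{2/3}(\lambda_j-1-q_n)$, converge to a determinantal process. Its kernel is (0.3); see [AB] and [BL1, (1.9)], where $\eta$ is written $\sigma y$. We keep the same unit on both axes, so that rotations are true rotations of the spectrum.

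Put $\rho(z)=K(z,z)$, and let $\hat V(\alpha,\beta)=\int e^{\alpha\xi+\beta\eta}V\,d^2z$ denote the Laplace transform.

**Lemma 1.1.** *(a) There is $c>0$ such that, locally uniformly in $\sigma$,*
$$
|\partial_u^j\varphi_z(u)|\le C_j(1+|\eta|)^je^{-u-\xi-c\eta^2}.
$$

*(b) The density $\rho$ is bounded, and for $\operatorname{Re}\alpha>0$,*
$$
\hat\rho(\alpha,\beta)=\frac1{2\sqrt\pi\,\alpha^{3/2}}\exp\Big(\frac{\alpha^3}{12}+\frac{\sigma^2(\alpha^2+\beta^2)}4+\frac{\sigma^4\beta^2}{4\alpha}\Big).\tag{1.1}
$$

*(c) For $n\ge2$ and $x\ge2n$,*
$$
\int e^{x\xi}\rho^n\,d^2z\le Ce^{x^3/48+Cx^2}.
$$

*Proof.* Move the contour in (0.2) to $\operatorname{Im}k=\kappa>0$. At the point $k+i\kappa$ the integrand has modulus
$$
\exp\big(\tfrac13\kappa^3+\tfrac12\sigma^2\kappa^2-\kappa\xi-(\kappa+\tfrac12\sigma^2)k^2-k\eta\big).\tag{1.2}
$$
Taking $\kappa=1$ gives
$$
|A_\sigma^{(j)}(z)|\le C_j(1+|\eta|)^je^{-\xi+\eta^2/(4+2\sigma^2)},\tag{1.3}
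$$
and (a) follows.

By Plancherel, $\rho\le\|\varphi_z\|^2_{L^2(\mathbb R)}=1/(2\pi\sigma^2)$. For real $\alpha>0$, Plancherel on the line $\kappa=\alpha/2$ gives
$$
\int e^{\alpha\xi}|A_\sigma(z)|^2d\xi=\frac{e^{\alpha^3/12+\sigma^2\alpha^2/4}}{2\pi}\int e^{-(\alpha+\sigma^2)k^2-2k\eta}dk .
$$
Multiply by $(\sigma\sqrt\pi)^{-1}e^{-\eta^2/\sigma^2+\beta\eta}$ and integrate, first in $\eta$ and then in $k$. The integral over $u$ adds a factor $1/\alpha$. This proves (1.1) for real arguments, and analytic continuation gives the rest.

Finally, (1.2) with $\kappa=a/2\ge1$ gives $e^{a\xi}\rho\le Ce^{a^3/12+\sigma^2a^2/4}$. Apply this, with $a=x/n$, to $n-1$ of the factors in (c), and apply (1.1) to the last one. The cubic terms add up to $x^3/(12n^2)\le x^3/48$. ∎

The same computation with $\sigma=\eta=\beta=0$ proves (1.1), a classical formula in that case, and (c) for the Airy density $\rho_{\rm Ai}(\xi)=\int_0^\infty\mathrm{Ai}(u+\xi)^2du$.

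We shall Laplace transform linear differential equations with polynomial coefficients. No bounds on derivatives are needed for this. One tests the equation against $e^{\alpha\xi+\beta\eta}$ times a cutoff, and removes the cutoff by dominated convergence. The rules are
$$
\partial_\xi\mapsto-\alpha,\qquad\partial_\eta\mapsto-\beta,\qquad\xi\partial_\eta-\eta\partial_\xi\mapsto\hat\Theta:=\alpha\partial_\beta-\beta\partial_\alpha .
$$
From (1.1),
$$
\hat\Theta\hat\rho=r\hat\rho,\qquad r=\frac{\sigma^4\beta^3}{4\alpha^2}+\frac{3\beta}{2\alpha}+\frac{\sigma^4\beta}2-\frac{\alpha^2\beta}4 .\tag{1.4}
$$
The transform of $\mathcal L$ is $4\alpha^2(r-\hat\Theta)$. Hence $\mathcal L\rho=0$, which is (0.5) to first order in $h$.

## 2. KP on a half-line

That Fredholm determinants on a half-line are KP $\tau$-functions is due to Pöppe and Sattinger [PS]. We need a version in which operators with variable coefficients act as well.

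Let $\mathcal K$ be the Fréchet space of smooth kernels $M(u,v)$ on $[0,\infty)^2$ all of whose derivatives decrease rapidly. Put $\tau(M)=\det(I-M)_{L^2(0,\infty)}$. By the Fredholm series and Hadamard's inequality, $\tau$ is an entire function of $M$ for the norm $\sup(1+u)^2|M(u,v)|$.

Let $D=d/du$. For a differential operator $G$ with polynomial coefficients and formal transpose $G^t$, define
$$
\mathrm{ad}_GM=(G_u-G^t_v)M,\qquad(\delta_G\Phi)(M)=\frac d{d\varepsilon}\Phi(M+\varepsilon\,\mathrm{ad}_GM)\Big|_{\varepsilon=0}.
$$
The map $\mathrm{ad}_G$ is continuous on $\mathcal K$. It vanishes for constant $G$, and $[\mathrm{ad}_G,\mathrm{ad}_{G'}]=\mathrm{ad}_{[G,G']}$. Therefore
$$
[\delta_G,\delta_{G'}]=\delta_{[G',G]} .\tag{2.1}
$$
In particular the derivations $\partial_n:=\delta_{D^n}$ commute. All iterated derivatives of $\tau$ are continuous on $\mathcal K$.

Finite sums $\sum c_je^{-p_ju-q_jv}$ with $p_j,q_j>0$ are dense in $\mathcal K$. Indeed, a continuous functional annihilating them is a tempered distribution on the quadrant whose Laplace transform is zero. Identities between derivatives of $\tau$ may thus be checked on such sums.

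**Lemma 2.1.** *$\delta_G\tau=0$ for $G=u,\ u^2,\ uD,\ DuD$.*

*Proof.* For $M=\sum f_j(u)g_j(v)$ we have $\tau=\det(\delta_{ij}-\int_0^\infty g_if_j)$. Along $\mathrm{ad}_G$, each integral has derivative $\int_0^\infty(g_i\,Gf_j-f_j\,G^tg_i)$. For the operators listed, this is either zero or a boundary term carrying a factor $u$, which vanishes at $u=0$. ∎

**Lemma 2.2.** *$\tau$ satisfies all Hirota equations of the KP hierarchy, with $\partial/\partial t_n$ replaced by $\partial_n$.*

*Proof.* On $M=\sum c_je^{-p_ju-q_jv}$, the flows of the $\mathrm{ad}_{D^n}$ multiply $c_j$ by $e^{\theta_j}$, where $\theta_j=\sum t_n((-p_j)^n-q_j^n)$. Along these flows,
$$
\tau=\det\Big(\delta_{ij}-\frac{c_je^{\theta_j}}{p_j+q_i}\Big).
$$
This is the multi-soliton $\tau$-function of KP; see [JM] or [ASvM, Lemma 7.1]. Density concludes the proof. ∎

The first two Hirota equations [JM] are
$$
(D_1^4+3D_2^2-4D_1D_3)\tau\cdot\tau=0,\qquad(D_1^3D_2+2D_2D_3-3D_1D_4)\tau\cdot\tau=0 .
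$$
For $F=\log\tau$ they read
$$
\partial_1^4F+6(\partial_1^2F)^2+3\partial_2^2F-4\partial_1\partial_3F=0,\tag{2.2}
$$
$$
\partial_1^3\partial_2F+6(\partial_1^2F)(\partial_1\partial_2F)+2\partial_2\partial_3F-3\partial_1\partial_4F=0.\tag{2.3}
$$
Apply $\partial_2$ to (2.2) and $2\partial_1$ to (2.3), and add. The third time drops out, leaving what is known as the Date–Jimbo–Kashiwara–Miwa equation:
$$
\partial_1^4\partial_2F+8(\partial_1^2F)(\partial_1^2\partial_2F)+4(\partial_1^3F)(\partial_1\partial_2F)+\partial_2^3F-2\partial_1^2\partial_4F=0.\tag{2.4}
$$

## 3. Rigid motions as KP flows and proof of Theorem 0.1

Put
$$
m_z(u,v)=\varphi_z(u)\overline{\varphi_z(v)},\qquad M_h=\int h(z)\,m_z\,d^2z .
$$
By Lemma 1.1(a), every seminorm of $m_z$ in $\mathcal K$ decreases on $\Sigma_C$ faster than any power of $|z|$. The same holds for its derivatives in $z$ and $\sigma$. Small motions and dilations map $\Sigma_C$ into some $\Sigma_{C'}$. So $M_h\in\mathcal K$ depends smoothly on these transformations and on $\sigma$, and we may differentiate under the integral.

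The operator $B\psi(z)=\int_0^\infty\varphi_z\psi\,du$ is Hilbert–Schmidt from $L^2(0,\infty)$ to $L^2(\Sigma_C)$. On $\Sigma_C$ we have $K=BB^*$, and $B^*hB$ is the transpose of $M_h$. Hence
$$
f(h)=\tau(M_h).\tag{3.1}
$$

Introduce the real symmetric operators
$$
H=u-D^2,\qquad N=H^2-\sigma^4D^2=D^4-\sigma^4D^2-2DuD+u^2 .\tag{3.2}
$$

**Lemma 3.1.** *With $m=m_z$,*
$$
\partial_\xi m=\mathrm{ad}_Dm,\qquad i\sigma^2\partial_\eta m=\mathrm{ad}_Hm,\qquad-2i\sigma^2(\xi\partial_\eta-\eta\partial_\xi)m=\mathrm{ad}_Nm,
$$
$$
(2+\xi\partial_\xi+\eta\partial_\eta+\sigma\partial_\sigma)m=\mathrm{ad}_{D^3-uD}\,m .
$$

*Proof.* Directly from (0.3),
$$
\partial_\xi m=(\partial_u+\partial_v)m,\qquad\partial_\eta m=\big(i(\partial_u-\partial_v)-2\eta/\sigma^2\big)m .
$$
The first of these is the first identity.

By (0.2), $A_\sigma''=\sigma^2A_\sigma'+zA_\sigma$. In terms of $\varphi_z$ this says
$$
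H\varphi_z=-(z+\sigma^2D)\varphi_z .\tag{3.3}
$$
Thus $\mathrm{ad}_Hm=-(2i\eta+\sigma^2(\partial_u-\partial_v))m=i\sigma^2\partial_\eta m$, the second identity.

Since $[H,D]=-1$, a second use of (3.3) gives $H^2\varphi_z=((z+\sigma^2D)^2+\sigma^2)\varphi_z$. So $N\varphi_z=(z^2+2\sigma^2zD+\sigma^2)\varphi_z$, and
$$
\begin{aligned}
\mathrm{ad}_Nm&=\big(4i\xi\eta+2\sigma^2\xi(\partial_u-\partial_v)+2i\sigma^2\eta(\partial_u+\partial_v)\big)m\\
&=-2\xi\,\mathrm{ad}_Hm+2i\sigma^2\eta\,\partial_\xi m .
\end{aligned}
$$
This is the third identity.

Lastly, (0.2) gives $\sigma\partial_\sigma A_\sigma=\sigma^2A_\sigma''$. With (3.3),
$$
\begin{aligned}
(1+\xi\partial_\xi+\eta\partial_\eta+\sigma\partial_\sigma)\varphi_z&=(\tfrac12+zD+\sigma^2D^2)\varphi_z\\
&=(\tfrac12-DH)\varphi_z=(D^3-uD-\tfrac12)\varphi_z .
\end{aligned}
$$
The operator on the right is real and antisymmetric, which gives the fourth identity. ∎

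*Proof of Theorem 0.1.* A rigid motion $g$ turns $M_h$ into $\int h(z)m_{gz}d^2z$. A dilation by $e^s$ adds the Jacobian $e^{2s}$. By Lemma 3.1, on smooth functions of $M_h$ we therefore have
$$
X=\partial_1,\qquad i\sigma^2Y=\delta_H,\qquad-2i\sigma^2\Theta=\delta_N,\qquad S=\partial_3-\delta_{uD}.\tag{3.4}
$$
These identities may be iterated, because $\delta_G\Phi$ is again a smooth function on $\mathcal K$.

Lemma 2.1 and (3.2) give
$$
\delta_HF=-\partial_2F,\qquad\delta_NF=(\partial_4-\sigma^4\partial_2)F,\qquad SF=\partial_3F.
$$
This is (0.4). Together with (3.1) and Lemma 2.2, it proves (i).

Higher powers of $\partial_2$ pick up commutator terms. We have $\delta_H=\delta_u-\partial_2$ and $\delta_uF=0$. By (2.1), $[\delta_u,\partial_2]=2\partial_1$ and $[\delta_u,\partial_1]=0$. Hence
$$
\delta_H^2F=\partial_2^2F-2\partial_1F,\qquad\delta_H^3F=-\partial_2^3F+6\partial_1\partial_2F .
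$$
By (3.4) these become
$$
\partial_2^2F=(2X-\sigma^4Y^2)F,\qquad\partial_2^3F=-i\sigma^2(6XY-\sigma^4Y^3)F .\tag{3.5}
$$
Insert (0.4) and (3.5) in (2.4), and divide by $-i\sigma^2$. The linear terms are
$$
X^4YF+(6XY-\sigma^4Y^3)F-2X^2(2\Theta+\sigma^4Y)F=\mathcal LF,
$$
and the quadratic terms are those of (0.5). This proves (ii).

Insert the same relations in (2.2) to get
$$
X^4F+6(X^2F)^2+6XF-3\sigma^4Y^2F-4XSF=0 .
$$
Since $XS=SX+X$, this is (0.6). ∎

*Remark.* The higher flows also act on the test function. We have $\partial_um=Pm$, with $P=\frac12(\partial_\xi-i\partial_\eta)-i\eta/\sigma^2$. So for $h\in C_c^\infty$, the derivation $\partial_n$ moves $h$ by the transpose of $P^n-(-\bar P)^n$. In this way the whole hierarchy becomes a system of equations for $f(h)$.

## 4. Proof of Theorem 0.2

On functions of one point, $X,Y,\Theta$ act as $\partial_\xi$, $\partial_\eta$, $\xi\partial_\eta-\eta\partial_\xi$.

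**Lemma 4.1.** *Consider any determinantal process on $\mathbb C$ with smooth kernel and density $\rho$, and let $0<\lambda\le1$. Let $W_1,\dots,W_k$ be words in $X,Y,\Theta$ such that the functions $W_i\rho$ are linearly independent. As $E$ runs over unions of $k$ small discs, the vectors $(W_iF(\lambda I_E))_{i\le k}$ cover an open subset of $\mathbb R^k$.*

*Proof.* Choose points $z_1,\dots,z_k$ with $\det(W_i\rho(z_j))\ne0$. Let $E_s$ be the union of the discs with centres $z_j$ and small areas $s_j\ge0$. For a rigid motion $g$,
$$
f(\lambda I_{gE_s})=\sum_n\frac{(-\lambda)^n}{n!}\int_{E_s^n}\det\big(K(gz_a',gz_b')\big)\,d^{2n}z' .
$$
By Hadamard's inequality, derivatives of order $d$ in $g$ of the integrand are bounded by $C^nn^{n/2+d}$. A derivative in $s_j$ replaces an integral over a disc by a mean over its boundary circle.

So $s\mapsto(W_iF)_i$ is $C^1$ on some $[0,\varepsilon)^k$. Its Jacobian matrix at $0$ is $(-\lambda W_i\rho(z_j))$. The Jacobian stays invertible at nearby interior points, and the inverse function theorem applies. ∎

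Call an index $(a,b,c)$ *free* if $c=0$ or $a\le1$.

**Lemma 4.2.** *For Bender's process, the functions $X^aY^b\Theta^c\rho$ with free indices are linearly independent.*

*Proof.* By (1.4), $\hat\Theta^c\hat\rho=r_c\hat\rho$, where $r_0=1$ and $r_{c+1}=\hat\Theta r_c+rr_c$. The operator $\hat\Theta$ raises the order of a pole at $\alpha=0$ by at most one. Hence $r_c\in\mathbb C[\alpha^{\pm1},\beta]$ has the leading term $(\sigma^4\beta^3/4)^c\alpha^{-2c}$ at $\alpha=0$.

A nontrivial linear relation would transform into
$$
\sum_{c\le n}P_c(\alpha,\beta)\,r_c=0,
$$
with polynomials $P_c$ such that $P_n\ne0$ and $\deg_\alpha P_c\le1$ for $c\ge1$. This is absurd if $n=0$. If $n\ge1$, the last term has a pole of order at least $2n-1$, while the others have poles of order at most $2n-2$. ∎

*Proof of Theorem 0.2.* Theorem 0.1 holds for all translates and rotations of $E$ at which $f\neq0$. So every element of $\mathcal I$ vanishes.

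For the converse, note that $\mathcal E$ equals $-4F_{201}$ plus a polynomial in the $F_{ab0}$. Commuting $\Theta$ past $X$ and $Y$ never creates a further $\Theta$. Therefore
$$
X^aY^b\Theta^c\mathcal E=-4F_{a+2,\,b,\,c+1}+\big(\text{polynomial in the }F_{a'b'c'}\text{ with }c'\le c\big).
$$
By induction on $c$, each $P\in\mathcal R$ is congruent modulo $\mathcal I$ to a polynomial $P_0$ in the free variables. If $P$ vanishes for all $E$, so does $P_0$. By Lemmas 4.1 and 4.2, $P_0$ then vanishes on an open set. So $P_0=0$ and $P\in\mathcal I$.

Now order the variables by $a+b+c$ instead. Then $X^a Y^b\Theta^c\mathcal E$ equals $F_{a+4,\,b+1,\,c}$ plus a polynomial in variables of lower order. The generators of $\mathcal I$, together with the $F_{abc}$ having $a\le3$ or $b=0$, thus form a system of coordinates for $\mathcal R$. No nonzero polynomial in the latter variables lies in $\mathcal I$, and they include all variables of order at most four. ∎

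## 5. Proof of Theorem 0.3

Let $T_n$ be the cluster functions of the process, so that
$$
F_\lambda(E)=\sum_{n\ge1}\frac{(-\lambda)^n}{n!}\int_{E^n}T_n .
$$
They are smooth and symmetric, $T_1=\rho_1$, and $|T_n|\le C_n\prod\rho_1(z_j)$. The motions act on $T_n$ by moving all $n$ points together.

The coefficient of $\lambda^n$ in (0.5) has the form $\int_{E^n}(\mathcal LT_n+Q_n)=0$. Here $Q_n$ is symmetric and is built from the $T_k$ with $k<n$. Apply this to all subunions of $n$ disjoint discs and use inclusion–exclusion. The integral over the product of the $n$ discs then vanishes. Shrinking the discs, and using continuity, gives
$$
\mathcal LT_n+Q_n=0 .\tag{5.1}
$$

*Proof of (i).* Bender's process satisfies (5.1) by Theorem 0.1, and it is sub-Poissonian by Hadamard's inequality. Suppose the two processes have the same $T_k$ for $k<n$, where $n\ge2$. The difference $v$ of their $n$-th cluster functions satisfies $\mathcal Lv=0$ and $|v|\le C\prod\rho(z_j)$. In particular
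$$
|v|\le C\rho(z_1),\qquad|v|\le C\sum_j\rho(z_j)^n .\tag{5.2}
$$

Fix points $w_1,\dots,w_n$ and put
$$
V(z,\theta)=v(z+e^{i\theta}w_1,\dots,z+e^{i\theta}w_n).
$$
On $V$ the rotation acts as $\xi\partial_\eta-\eta\partial_\xi+\partial_\theta$. The transform $\hat V$ in $z$ is holomorphic for $\operatorname{Re}\alpha>0$, and it satisfies $(\hat\Theta+\partial_\theta-r)\hat V=0$. This holds first weakly in $\theta$, and then classically, because the other terms are continuous.

By (1.4), $\hat V/\hat\rho$ is constant along the characteristics of $\hat\Theta+\partial_\theta$. So for any $\theta_0$, the function
$$
\chi(\zeta)=\frac{\hat V(\zeta\cos s,\ \zeta\sin s,\ \theta_0+s)}{\hat\rho(\zeta\cos s,\ \zeta\sin s)},\qquad\operatorname{Re}\zeta>0,
$$
is holomorphic and independent of $s\in(-\frac\pi2,\frac\pi2)$. We estimate it with two different choices of $s$. Write $\zeta=x+iy$.

The first bound in (5.2) shows that the numerator has modulus at most $Ce^{Cx}\hat\rho(x\cos s,x\sin s)$, uniformly in $s$. The last term in the exponent of (1.1) has the same real part at $\zeta$ as at $x$. Therefore
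$$
|\chi(\zeta)|\le Ce^{Cx}\Big(\frac{|\zeta|}x\Big)^{3/2}\exp\Big(\frac{x^3-\operatorname{Re}\zeta^3}{12}\cos^3s+\frac{\sigma^2y^2}4\Big).
$$
Letting $s\to\pi/2$, we obtain
$$
|\chi(\zeta)|\le Ce^{C|\zeta|^2}\qquad(x\ge1).\tag{5.3}
$$
Now take $s=0$. The second bound in (5.2), Lemma 1.1(c) and (1.1) give
$$
|\chi(x)|\le Ce^{-x^3/16+Cx^2}\qquad(x\ge2n).\tag{5.4}
$$

Consider $g(\omega)=\chi(2n+\omega)e^{\omega^3/32}$ in the sector $|\arg\omega|\le\pi/4$. It has order at most $3$. By (5.4) it is bounded on the positive axis. By (5.3), $|g|\le Ce^{-|\omega|^3/64}$ on the two boundary rays. The Phragmén–Lindelöf principle, applied to each half-sector of opening $\pi/4$, shows that $g$ is bounded.

Thus $g(\sqrt w)$ is bounded and holomorphic for $\operatorname{Re}w>0$, and $\log|g(\sqrt{it})|\le C-|t|^{3/2}/64$ for real $t$. A nonzero bounded holomorphic function on the half-plane has a boundary logarithm that is integrable against $dt/(1+t^2)$. Hence $g=0$, and so $\chi=0$.

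Since $\theta_0$ and $s$ are arbitrary, $\hat V$ vanishes for all real $\alpha>0$, $\beta$ and $\theta$. So $v=0$. By induction the two processes have the same correlation functions. These are bounded by $(2\pi\sigma^2)^{-n}$, and therefore determine the law [S]. ∎

*Proof of (ii).* The reduction to (5.1) applies equally to (0.1), with $X=\sum\partial_{x_j}$ and $\mathcal D=n+\sum x_j\partial_{x_j}$ acting on $T_n$.

For $n=1$ it says that $p=\rho_1'$ solves $p'''-4xp'-2p=0$. So $p$ is a combination of $\mathrm{Ai}^2$, $\mathrm{Ai\,Bi}$ and $\mathrm{Bi}^2$. As $x\to+\infty$, we have $\mathrm{Bi}^2\to\infty$ and $\mathrm{Ai\,Bi}\sim1/(2\pi\sqrt x)$. Integrability of $\rho_1$ therefore forces $\rho_1=\gamma\rho_{\rm Ai}$, with $\gamma\ge0$.

The functions $\gamma^nT_n^{\rm Ai}$ satisfy the same recursion, by (0.1) for the Airy process (see Example 1). Suppose they agree with the $T_k$ for $k<n$, where $n\geq2$. The difference $v$ at level $n$ satisfies
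$$
(X^3-4\mathcal D+2)Xv=0,\qquad|v|\le C\sum_j\rho_{\rm Ai}(x_j)^n .
$$

For $t>0$ put $V(x,t)=t^nv(x+tw_1,\dots,x+tw_n)$. On $V$ we have $X=\partial_x$ and $\mathcal D=x\partial_x+t\partial_t$. The transform in $x$ satisfies
$$
(\alpha\partial_\alpha-t\partial_t)\hat V=\big(\tfrac14\alpha^3-\tfrac52\big)\hat V .
$$
So $\alpha^{5/2}e^{-\alpha^3/12}\hat V$ is constant along each curve $\alpha t=\text{const}$. By Lemma 1.1(c) it is at most $C\alpha^{5/2}t^ne^{C\alpha t-\alpha^3/16+C\alpha^2}$, which tends to zero along such a curve as $\alpha\to\infty$. Hence $v=0$.

The process is therefore determinantal with kernel $\gamma K_{\rm Ai}$. A Hermitian kernel defines a process only if it lies between $0$ and $I$ [S, Theorem 3]. Since $K_{\rm Ai}$ is a nonzero projection, $\gamma\le1$. ∎

*Remark.* The hypotheses on the density cannot be dropped. Every stationary process solves (0.1), since $XF=0$. In the plane, displace each point of Bender's process independently, by a rotation-invariant law with compact support. This replaces $h$ by a radial convolution of $h$. It preserves (0.5) and the sub-Poissonian bound, but changes the density.

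## 6. Examples

### Example 1 (Hermitian limit)

Let $h=h(\xi)$ vanish on a left half-line. Then $YF=0$, and (0.6) reads
$$
(X^3-4\mathcal D+2)XF+6(X^2F)^2=4\sigma\partial_\sigma XF .\tag{6.1}
$$
For $h=I_{(s,\infty)}(\xi)$ this is a form of the KdV equation noted in [BL1].

Substituting $\eta=\sigma y$ gives
$$
M_h(u,v)=\frac1{\sqrt\pi}\iint h(\xi)\,e^{-y^2}A_\sigma(u+\xi+i\sigma y)\,A_\sigma(v+\xi-i\sigma y)\,d\xi\,dy .
$$
The bound (1.3) is uniform for $0\le\sigma\le1$. It shows that this is a smooth $\mathcal K$-valued function of $\sigma\in[0,1]$, of the translation and of the dilation. At $\sigma=0$ it equals $\int h(\xi)\,\mathrm{Ai}(u+\xi)\,\mathrm{Ai}(v+\xi)\,d\xi$, whose determinant is $\det(I-hK_{\rm Ai})$. Letting $\sigma\to0$ in (6.1), we recover (0.1), for every Borel set bounded below.

### Example 2 (Discs)

Let $F(x,y)$ be the logarithm of the probability that the disc of radius $R$ centred at $x+iy$ is empty. A rigid motion only moves the centre, so $X=\partial_x$, $Y=\partial_y$ and $\Theta=x\partial_y-y\partial_x$. Equation (0.5) becomes
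$$
F_{xxxxy}+8F_{xx}F_{xxy}+4F_{xxx}F_{xy}-\sigma^4F_{yyy}-(4x+2\sigma^4)F_{xxy}+4yF_{xxx}-2F_{xy}=0 .
$$
The radius does not appear. Thus the law of the distance from a point to the nearest eigenvalue obeys a closed PDE in that point.

This is the planar counterpart of the reduction of (0.1) to Painlevé II. A half-line has a dilation symmetry, a disc has a rotation symmetry, and in each case one variable is removed.

### Example 3 (Tilted half-planes)

For $E=\{\xi+\mu\eta>s\}$ we have
$$
X=\partial_s,\qquad Y=\mu\partial_s,\qquad\Theta=(1+\mu^2)\partial_\mu+\mu s\,\partial_s .
$$
Equation (0.5) is then a total derivative in $s$. It can be integrated from $s=+\infty$, where $F$ and its derivatives decay exponentially. For $R=\partial_sF$ and $\mu\ne0$ this gives
$$
R'''+6R'^2-\big(4s+\sigma^4(2+\mu^2)\big)R'+2R=\frac{4(1+\mu^2)}\mu\,\partial_\mu R .
$$
At $\sigma=0$ the dependence on $\mu$ disappears, and this is the Painlevé II equation of [ASvM, Theorem 10.2].

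### Example 4 (Straight edges)

Bender's process fills the parabola $\xi+\eta^2/\sigma^4<0$. When the boundary is straight, the situation is different.

**Proposition 6.1.** *Let a determinantal process with smooth kernel be invariant under vertical translations. Suppose its density $\rho(\xi)$ has a derivative that is a nonzero Schwartz function. Then every polynomial relation among the $X^a\Theta^cY^bF$ that holds for all finite unions of discs is a consequence of $YF=0$.*

*Proof.* The variables with $b\ge1$ vanish. For the others,
$$
X^a\Theta^c\rho=(-\eta)^c\rho^{(a+c)}(\xi)+(\text{lower powers of }\eta).
$$
The Fourier transform of $\rho'$ is nonzero on an interval, so the derivatives of $\rho$ are linearly independent. Comparing the highest powers of $\eta$ shows that the $X^a\Theta^c\rho$ are linearly independent. Lemma 4.1 now applies. ∎

The proposition covers the Ginibre edge, where $\rho=(2\pi)^{-1}\operatorname{erfc}(\sqrt2\,\xi)$. After a quarter turn it also covers the weakly non-Hermitian bulk [FKS], where $\rho$ is the convolution of a Gaussian with the indicator of an interval. Of these three limits of the elliptic ensemble, only Bender's has a nontrivial equation in rigid motions.
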